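\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathfrak{w}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of a vanishing result for higher smooth duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sorensen's vanishing theorem for the higher smooth duals of a compact induction. It shows that $S^i(\ind_K^GV)=0$ for $i>\dim(G/P)$, where $G$ is any connected reductive $p$-adic group, $P$ is a minimal parabolic subgroup, $K$ is any compact open subgroup, and $V$ is a finite-dimensional smooth mod $p$ representation of $K$. No Iwahori factorization or spectral sequence is used. We bound the rank of a restriction map on $H^1$ by estimating an index, take exterior powers, and shift dimensions.
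\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The smooth dual is a poor invariant of a representation $\pi$ of a $p$-adic Lie group $G$ when the coefficient field $E$ has characteristic $p$. To repair this, Kohlhaase \cite{Koh17} introduced the higher smooth duals
$$
S^i(\pi)=\varinjlim_N \Ext^i_{\Lambda(N)}(E,\pi^\vee).
$$
Here $N$ runs over the compact open subgroups of $G$, the transition maps are restrictions, $\Lambda(N)=E[\![N]\!]$, and $\pi^\vee=\Hom_E(\pi,E)$ is viewed as a pseudocompact module. These functors are zero in degrees above $\dim G$. (All dimensions of groups and Lie algebras are over $\Q_p$.) For compact inductions they vanish much earlier. Kohlhaase showed this for $\GL_2(\Q_p)$ in \cite[Thm.~5.11]{Koh17}, and Sorensen for unramified groups in \cite{Sor19}. The purpose of this paper is to give a simple proof.

Let $F/\Q_p$ be a finite extension, $G$ a connected reductive $F$-group, and $P$ a minimal parabolic $F$-subgroup. We identify these groups with their $F$-points. Let $K\subset G$ be a compact open subgroup, and $V$ a finite-dimensional smooth representation of $K$ over a field $E$ of characteristic $p$.

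\begin{thm}\label{main}
If $i>\dim(G/P)$, then $S^i(\ind_K^GV)=0$.
\end{thm}

When $G$ is unramified (so that $P$ is a Borel subgroup) and $K$ is hyperspecial, this is \cite[Thm.~1.1]{Sor19}. As in that paper, the transition maps themselves vanish. For the congruence subgroups $K_n$ defined in section \ref{not}, we show that
\begin{equation}\label{trans}
\Ext^i_{\Lambda(K_n)}\big(E,(\ind_K^GV)^\vee\big)\longrightarrow \Ext^i_{\Lambda(K_{n+\dim P})}\big(E,(\ind_K^GV)^\vee\big)
\end{equation}
is zero for all $i>\dim(G/P)$ and all large $n$. An open pro-$p$ subgroup $N$ contains such a $K_n$, and $N^{p^m}\subset K_{n+\dim P}$ for large $m$. So we also recover the vanishing of restriction from $N$ to $N^{p^m}$ proved in \cite{Sor19}.

Here is the argument. Fix a small congruence subgroup $K_a$. By dimension shifting and Shapiro's lemma, it is enough to study restriction with trivial coefficients from $\Gamma=K_n\cap g^{-1}K_ag$ to $\Gamma'=K_{n+1}\cap g^{-1}K_ag$, for all $g\in G$ at once. By a classical theorem of Lazard, $H^*(\Gamma,E)$ is an exterior algebra on $\dim G$ generators. Conjugation by $g$ is bounded, independently of $g$, on a subspace of $\Lie G$ of dimension $\dim P$, and this forces $[\Gamma:\Gamma']\geq p^{\dim P}$. Hence at least $\dim P$ independent classes of degree one die on $\Gamma'$, and with them everything of degree greater than $\dim G-\dim P$.

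Let us compare this with earlier work. The reduction to double cosets is taken from \cite{Koh17} and \cite{Sor19}. Sorensen goes on to treat the coefficients $V$ directly. This requires $p$-valuations adapted to an Iwahori factorization, a K\"unneth formula for graded Iwasawa algebras, and a spectral sequence whose filtration is controlled uniformly over the double cosets.

The closest work is that of Schneider and Sorensen \cite[Thm.~1.2, Cor.~3.3]{SS24}. They obtain the bound $\dim(G/P)$, and its sharpness, for the trivial representation of suitable principal congruence subgroups of a special parahoric subgroup. Applying Lazard's theorem to the groups $\Gamma$, and checking its hypothesis with the logarithm, are steps of their proof (our Lemma \ref{unif} is a version of \cite[Lem.~5.4]{SS24}). They then compute the restriction map root by root in \cite[Sect.~5.1--5.3]{SS24}. That computation uses Bruhat--Tits group schemes, filtrations of the root groups and of the minimal Levi subgroup, an Iwahori factorization of $\Gamma$, the uniformity of each factor, and the resulting decomposition of $H^*(\Gamma,E)$. Our main observation is that the index estimate in Proposition \ref{key} replaces all of this. From Bruhat--Tits theory we retain only a coarse form of the Cartan decomposition. A standard dimension shift then handles all $K$ and $V$.

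The proof of Theorem \ref{main} ends in section \ref{pf}. Section \ref{sharp} is a complement, showing that the bound is attained for every $V\neq0$.

\section{Notation}\label{not}

Put $d=\dim G$ and $u=\dim(G/P)$. A faithful algebraic representation, viewed over $\Q_p$, realizes $G$ as a closed subgroup of some $\GL_r(\Q_p)$. The compact group $K$ stabilizes a lattice, so we may assume $K\subset\GL_r(\Z_p)$. Let $R=M_r(\Z_p)$, which is the unit ball for the maximum norm $\|\cdot\|$ on $M_r(\Q_p)$. Let $\g\subset M_r(\Q_p)$ be the Lie algebra of $G$, and set
$$
L=\g\cap R,\qquad K_n=G\cap(1+p^nR)\quad(n\geq1).
$$
The $K_n$ are open pro-$p$ subgroups of $G$, normalized by $K$. They form a neighborhood basis of $1$ and satisfy $[K_n,K_n]\subset K_{2n}$.

For $n\geq2$ and any $p$, the series $\exp$ and $\log$ are inverse bijections between $p^nR$ and $1+p^nR$, and $\exp(p^nY)\equiv1+p^nY \bmod p^{n+1}R$ for $Y\in R$. They identify a neighborhood of $0$ in $\g$ with a neighborhood of $1$ in $G$. We can therefore fix $a\geq2$ such that
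$$
K_a\subset K,\qquad K_a\text{ acts trivially on }V,\qquad K_n=\exp(p^nL)\ \text{ for all }n\geq a.
$$
Both series commute with conjugation. Hence, for $g\in G$ and $m,n\geq a$,
\begin{equation}\label{exp}
K_n\cap g^{-1}K_mg=\exp\big(p^nL\cap p^mg^{-1}Lg\big).
\end{equation}

\section{First reductions}

For a finite-dimensional smooth representation $W$ of $K$, let $I_K^GW$ be the space of all functions $f:G\to W$ with $f(\kappa g)=\kappa f(g)$ for $\kappa\in K$. It carries the topology of pointwise convergence and the action of $G$ by right translations. The functor $I_K^G$ is exact. If $\check V$ is the contragredient of $V$, the pairing $\sum_{g\in K\backslash G}\langle f(g),f'(g)\rangle$ identifies $I_K^G\check V$ with $(\ind_K^GV)^\vee$.

Let $N\subset G$ be a compact open subgroup. For a pseudocompact $\Lambda(N)$-module $M$, the completed bar resolution identifies $\Ext^i_{\Lambda(N)}(E,M)$ with the cohomology $H^i(N,M)$ of the complex of continuous cochains, compatibly with restriction. Thus
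$$
S^i(\ind_K^GV)=\varinjlim_n H^i(K_n,I_K^G\check V).
$$
Write $W^g$ for the space $W$ with $x\in g^{-1}Kg$ acting as $gxg^{-1}$.

\begin{lem}\label{shap}
Evaluation at representatives $g$ of $K\backslash G/N$ gives an isomorphism
$$
H^i(N,I_K^GW)\overset{\sim}{\longrightarrow}\prod_g H^i(N\cap g^{-1}Kg,W^g).
$$
If $N'\subset N$ is an open subgroup and $H^i(N\cap g^{-1}Kg,W^g)\to H^i(N'\cap g^{-1}Kg,W^g)$ is zero for every $g\in G$, then so is $H^i(N,I_K^GW)\to H^i(N',I_K^GW)$.
\end{lem}

\begin{proof}
As a topological $N$-module, $I_K^GW$ is the product of the finite-dimensional representations $\ind_{N\cap g^{-1}Kg}^NW^g$, one for each double coset. Continuous cohomology commutes with products, so the first claim is Shapiro's lemma. For every $g\in G$, the map on cohomology given by evaluation at $g$ commutes with restriction from $N$ to $N'$. The second claim therefore follows from the first, applied to $N'$.
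\end{proof}

\section{Review of uniform groups}

We quote the following theorem from \cite[V.2.2.6.3, V.2.2.7.2]{Laz65}; see also \cite[Thm.~5.1.5]{SW00}.

\begin{thm}[Lazard]\label{laz}
Let $\Gamma$ be a torsion-free $p$-adic analytic pro-$p$ group in which every commutator is a $p^2$-th power. Then $H^1(\Gamma,E)=\Hom_{\mathrm{cts}}(\Gamma,E)$ has $E$-dimension $\dim\Gamma$, and the cup product gives isomorphisms $\bigwedge^iH^1(\Gamma,E)\simeq H^i(\Gamma,E)$ for all $i$.
\end{thm}

The theorem holds for all uniform groups, and our hypotheses imply uniformity by \cite[Thm.~4.5]{DdSMS}, also when $p=2$. One passes from $\F_p$ to $E$ by extending scalars.

\begin{lem}\label{unif}
For $g\in G$ and $n\geq a$, the group $\Gamma=K_n\cap g^{-1}K_ag$ satisfies the hypotheses of Theorem \ref{laz}, and $\dim\Gamma=d$.
\end{lem}

\begin{proof}
It is an open pro-$p$ subgroup of $G$. It is torsion-free because $\log$ is injective on $K_n$ and $\log(x^k)=k\log x$. A commutator $z$ of elements of $\Gamma$ lies in $K_{n+2}\cap g^{-1}K_{a+2}g$, since $n\geq a\geq2$. By (\ref{exp}) we have $z=\exp(p^2X)$ with $X\in p^nL\cap p^ag^{-1}Lg$. So $z$ is the $p^2$-th power of $\exp X\in\Gamma$.
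\end{proof}

\section{Application of the Cartan decomposition}

Let $S\subset P$ be a maximal $F$-split torus of $G$. We use the Cartan decomposition in the form
$$
G=CSC\quad\text{for some compact subset }C\subset G.
$$
Indeed $G=K'Z_G(S)K'$ for a special maximal compact subgroup $K'$, by \cite[4.4.3]{BT72} or \cite[3.3.3]{Tit79}, and the anisotropic quotient $Z_G(S)/S$ is compact. (For unramified $G$ one can take $C$ to be a hyperspecial subgroup.)

\begin{lem}\label{cartan}
There is an integer $c\geq0$ with the following property. For every $g\in G$ there is a subspace $\w\subset\g$ of dimension at least $d-u$ such that $\|gYg^{-1}\|\leq p^c\|Y\|$ for all $Y\in\w$.
\end{lem}

\begin{proof}
Decompose $\g=\bigoplus_\alpha\g_\alpha$ into weight spaces for $S$. For $s\in S$, let $\w_s$ be the sum of those $\g_\alpha$ with $|\alpha(s)|\leq1$. It contains $\g_0$ and at least one of each pair of opposite root spaces. Opposite root spaces have the same dimension, so the codimension of $\w_s$ is at most $\sum_{\alpha>0}\dim\g_\alpha=u$. On $\w_s$, the operator $\Ad(s)$ does not increase the maximum norm attached to a fixed $F$-basis of weight vectors.

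For $g=hsh'$ with $h,h'\in C$, take $\w=\Ad(h')^{-1}\w_s$. The operators in $\Ad(C)$ are uniformly bounded and any two norms on $\g$ are equivalent, so one $c$ works for all $g$.
\end{proof}

\begin{prop}\label{key}
Let $n\geq a+c$ and $i>u$. For every $g\in G$, the restriction map
$$
H^i(K_n\cap g^{-1}K_ag,E)\longrightarrow H^i(K_{n+1}\cap g^{-1}K_ag,E)
$$
is zero.
\end{prop}

\begin{proof}
Call the two groups $\Gamma\supset\Gamma'$. Then $\Gamma'$ is the kernel of the homomorphism
$$
\lambda:\Gamma\longrightarrow R/pR,\qquad 1+p^nY\longmapsto Y\bmod p.
$$
Take $\w$ as in Lemma \ref{cartan}. For $Y\in\w\cap R$ we have $g(p^nY)g^{-1}\in p^{n-c}L\subset p^aL$. So $\exp(p^nY)$ lies in $\Gamma$ by (\ref{exp}), and $\lambda$ sends it to $Y\bmod p$. Hence the $\F_p$-vector space $\Gamma/\Gamma'\simeq\lambda(\Gamma)$ contains $(\w\cap R)/p(\w\cap R)$, and has dimension at least $d-u$.

Now consider the restriction map $\rho:H^1(\Gamma,E)\to H^1(\Gamma',E)$. Its kernel is $\Hom(\Gamma/\Gamma',E)$, of dimension at least $d-u$. By Lemma \ref{unif}, Theorem \ref{laz} applies to both groups. Thus the source of $\rho$ has dimension $d$, so $\rho$ has rank at most $u$. Restriction in degree $i$ is $\bigwedge^i\rho$, which is zero for $i>u$.
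\end{proof}

\section{Proof of the main result}\label{pf}

Fix $n\geq a+c$. We prove the following statement by induction on $m$, for $0\leq m\leq d-u$.

\medskip
\noindent\emph{For every finite-dimensional representation $W$ of $K/K_a$ and every $i>d-m$, the restriction map $H^i(K_n,I_K^GW)\to H^i(K_{n+m},I_K^GW)$ is zero.}
\medskip

For $m=0$ we must show that $H^i(K_n,I_K^GW)=0$ when $i>d$. As in Lemma \ref{shap}, $I_K^GW$ is a product of finite-dimensional smooth representations of the pro-$p$ group $K_n$. Each of them is a successive extension of copies of $E$. Moreover $H^i(K_n,E)=0$ for $i>d$, by Theorem \ref{laz} and Lemma \ref{unif} with $g=1$. This settles the case $m=0$.

Let $m\geq1$. Choose an exact sequence $0\to W'\to Q\to W\to0$ with $Q$ a finite free $E[K/K_a]$-module. It gives exact sequences
$$
H^i(N,I_K^GQ)\longrightarrow H^i(N,I_K^GW)\overset{\delta}{\longrightarrow}H^{i+1}(N,I_K^GW'),
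$$
compatible with restriction in $N$. Let $x\in H^i(K_n,I_K^GW)$ with $i>d-m$. By the induction hypothesis for $W'$, the class $\delta x$ dies on $K_{n+m-1}$. So the restriction of $x$ to $K_{n+m-1}$ is the image of some $y\in H^i(K_{n+m-1},I_K^GQ)$. By transitivity of induction, $I_K^GQ$ is a finite direct sum of copies of $I_{K_a}^GE$. Since $i>u$, Proposition \ref{key} and Lemma \ref{shap} (with $K_a$ in place of $K$) show that $y$ dies on $K_{n+m}$. Hence so does $x$, which completes the induction.

Taking $W=\check V$ and $m=d-u=\dim P$, we find that (\ref{trans}) is zero for all $i>u$ and $n\geq a+c$. Theorem \ref{main} follows by passing to the limit over $n$. \qed

\section{A complement on sharpness}\label{sharp}

For the trivial representation of a principal congruence subgroup the next result is part of \cite[Thm.~1.2]{SS24}. As there, the surviving classes come from the top cohomology of a unipotent subgroup.

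\begin{prop}
If $V\neq0$, then $S^{\dim(G/P)}(\ind_K^GV)\neq0$.
\end{prop}

\begin{proof}
The functions supported on $K$ are smooth vectors of $I_K^G\check V$, so we may assume $u>0$. Let $U$ be the unipotent radical of $P$, let $\bar P$ be the opposite parabolic subgroup containing $Z_G(S)$, and put $U_0=U\cap K$. Enlarge $a$ so that $U\cap K_n=\exp(p^nL\cap\Lie U)$ for all $n\geq a$. Choose $s\in S$ with $|\alpha(s)|>1$ for all roots $\alpha$ of $U$.

The operators $\Ad(s^j)$, $j\geq0$, are uniformly bounded on $\Lie\bar P$. So there is a neighborhood $\Omega$ of $1$ in $\bar P$ with $s^j\Omega s^{-j}\subset K_a$ for all $j\geq0$. Choose a compact open subgroup $N$ of $G$ inside the neighborhood $U\Omega$ of $1$, and set $\Gamma_j=K\cap s^jNs^{-j}$. Since $s^{-j}U_0s^j$ shrinks to $1$, we have $U_0\subset\Gamma_j\subset U_0K_a$ for all large $j$. We claim that for these $j$ the restriction map
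\begin{equation}\label{top}
H^u(\Gamma_j,\check V)\longrightarrow H^u(U_0,\check V)
\end{equation}
is nonzero.

A torsion-free compact $p$-adic Lie group has $p$-cohomological dimension equal to its dimension \cite[Cor.~(1)]{Ser65}. So for the pro-$p$ group $U_0$, the functor $H^u(U_0,-)$ is right exact and nonzero on $E$. It is then nonzero on $\check V$, which has $E$ as a $U_0$-quotient. It remains to see that (\ref{top}) is onto, and by right exactness we may replace $\check V$ by $E[K/K_a]$. As $\Gamma_j$ and $U_0$ have the same image in $K/K_a$, Shapiro's lemma turns the map into a sum of copies of
$$
H^u(\Gamma_j\cap K_a,E)\longrightarrow H^u(U\cap K_a,E).
$$
Here every class in the target extends even to $K_a$. Indeed Theorem \ref{laz} applies to $U\cap K_a$, as in Lemma \ref{unif}, so it is enough to check this in degree one. A homomorphism $U\cap K_a\to E$ kills $p$-th powers, so it factors through the subspace $(U\cap K_a)/(U\cap K_{a+1})$ of the $\F_p$-vector space $K_a/K_{a+1}$, and therefore extends. This proves the claim.

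Since $s^j$ leaves every compact set, we can choose infinitely many large $j$ for which the double cosets $Ks^jN$ are distinct. After conjugation, the factor of $H^u(N,I_K^G\check V)$ indexed by $s^j$ in Lemma \ref{shap} is $H^u(\Gamma_j,\check V)$. Choose a class $x$ whose component at each of these $s^j$ has nonzero image under (\ref{top}). For any open subgroup $N'\subset N$ we have $U_0\subset K\cap s^jN's^{-j}$ for large $j$, so $x$ has nonzero restriction to $N'$. Thus $x$ survives in the limit.
\end{proof}

This answers Question 12.2 of \cite{Sor19} affirmatively, and Question 12.3 negatively. It also shows that the side remark \cite[Rem.~11.2]{Sor19}, which asserts $S^i(\ind_K^G1)=0$ for all $i>0$, fails when $G$ is not a torus. That remark plays no role in the proof of the main theorem there.

\end{document}
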